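\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SL}{SL}

\title[Cancellation in Triple Correlation Sums]{A Short Proof of Square-Root
Cancellation in Triple Correlation Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Hulse, Kuan, Lowry-Duda, and Walker for
smoothed sums of $a(h)b(m)c(2m-h)$, where $a(n),b(n),c(n)$ are Fourier
coefficients of holomorphic cusp forms. It uses no $L$-functions and no triple
product estimates. The spectral gap enters once, as a bound for a resolvent,
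and the cancellation in $h$ comes from Poisson summation in the plane. We also
recover their stronger bound under the Riemann Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

Correlations of three coefficients of modular forms are out of reach for a
fixed shift, but they become tractable once the shift is averaged.
Blomer~\cite{Blomer} obtained asymptotics for such averages of divisor
functions. For normalized coefficients of cusp forms, Lin~\cite{Lin} found
cancellation in sums of $A(n-h)B(n)C(n+h)$ over $n\asymp X$ and $h\asymp H$ when
$H\geq X^{2/3+\epsilon}$. Singh~\cite{Singh} reached $H\geq X^{1/2+\epsilon}$
for a related sum, and L\"u~\cite{Lu} reached $H\geq X^{3/10+\epsilon}$ by a
brief argument with additive characters.

Let $f_1,f_2,f_3$ be holomorphic cusp forms of even weight $k\geq 2$, level $N$,
and trivial nebentypus. Write $a(n),b(n),c(n)$ for their non-normalized Fourier
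coefficients, extended by zero to $n\leq 0$. Hulse, Kuan, Lowry-Duda, and
Walker~\cite{HKLW} studied
\[
  S(X,Y):=\sum_{m,h\geq 1}a(h)b(m)c(2m-h)e^{-m/X}e^{-h/Y}.
\]
Additive characters and Hecke's bound give $S(X,Y)\ll X^kY^{k/2}$, which saves a
square root in $h$ and nothing in $m$. The main theorem of~\cite{HKLW} saves a
square root in both variables, up to the effect of exceptional eigenvalues.

To state it, let $\Theta\in[0,\frac{7}{64}]$ be any number such that all Maass
cusp forms on $\Gamma_0(2N)$ have eigenvalue at least $\frac14-\Theta^2$. Kim
and Sarnak~\cite{KS} showed that $\Theta=\frac{7}{64}$ is admissible.

\begin{theorem}[Hulse, Kuan, Lowry-Duda, Walker]\label{thm:main}
For every $\epsilon>0$ and all $X,Y\geq 1$,
\[
  S(X,Y)\ll X^{k-1+\Theta+\frac12+\epsilon}\,
  Y^{\frac{k-1}{2}-\Theta+\frac12+\epsilon}.
\]
\end{theorem}

They also obtained a further conditional saving in $Y$.

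\begin{theorem}[Hulse, Kuan, Lowry-Duda, Walker]\label{thm:RH}
If the Riemann Hypothesis holds, then for every $\epsilon>0$ and all
$X,Y\geq 1$,
\[
  S(X,Y)\ll X^{k-1+\Theta+\frac12+\epsilon}\,
  Y^{\frac{k-1}{2}-\Theta+\frac14+\epsilon}.
\]
\end{theorem}

The proof in~\cite{HKLW}, which is the only one we know of, expands a double
Dirichlet series over Maass forms and Eisenstein series. It then needs the
continuation, functional equation, and convexity bound of a Rankin--Selberg
convolution for each member of the spectrum, a lower bound for $\zeta(1+it)$,
and Reznikov's estimates for triple products~\cite[Appendix]{HH}.

Our proof needs none of these. Apart from the spectral gap, which appears in the
statement, Theorem~\ref{thm:main} will follow from Cauchy's estimates, Poisson
summation, and Mellin and M\"obius inversion. One partial summation then gives
Theorem~\ref{thm:RH}.

\begin{remark}
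We do not assume that the $f_i$ are Hecke eigenforms. The bound we obtain,
Theorem~\ref{thm:full}, is also slightly sharper than Theorem~\ref{thm:main};
for example, it gives $S(X,X)\ll X^{(3k-1)/2}$ with no $\epsilon$. We do not
treat the continuation of the double Dirichlet series to $\mathbb{C}^2$ or the
nonvanishing theorem of~\cite{HKLW}.
\end{remark}

\section*{Motivation from Closed Horocycles}

Without the factor $e^{-h/Y}$, the sum $S(X,Y)$ is the integral of a product of
three cusp forms along a closed horocycle of length about $X$.
Zagier~\cite{Zagier} and Sarnak~\cite{Sarnak} showed that closed horocycles for
the modular group equidistribute at the rate $X^{-1/2}$, and at the rate
$X^{-3/4+\epsilon}$ under the Riemann Hypothesis. These exponents reflect the
error in a smoothed count of primitive lattice points; compare
Verjovsky~\cite{Verjovsky}. This suggests looking for a lattice sum behind the
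saving in $Y$, and we find one in Section~\ref{sec:lattice}. The results just
quoted are not used in the proof.

\section{Methodology and Notation}

Put $q=2N$, $\eta=1/(4\pi Y)$, $z=x+iy$, $\sigma=\Re s$, and
$e(z)=e^{2\pi iz}$. Implied constants may depend on the forms $f_i$, on fixed
exponents, and on orders of differentiation. They are independent of $X$, $Y$,
$z$, and $\Im s$ unless a subscript says otherwise. Sums over $\gamma$ run
through $\Gamma_\infty\backslash\Gamma_0(q)$, where $\Gamma_\infty$ is the
stabilizer of $\infty$. Inner products and norms are those of
$L^2(\Gamma_0(q)\backslash\mathbb{H},\,y^{-2}dx\,dy)$.

The weighted coefficients $a(h)e^{-h/Y}$ are exactly the Fourier coefficients of
$f_1(z+2i\eta)$. We therefore build the whole $h$-sum into a Poincar\'e series,
and define
\[
  P_j(z,s):=\sum_\gamma \Im(\gamma z)^{s+j}\,
  \partial_\eta^j f_1(\gamma z+2i\eta)
  \qquad (j\geq 0,\ \sigma+j>1).
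\]
Let $f_2^*(z)=\overline{f_2(-\bar z)}$ be the cusp form with coefficients
$\overline{b(n)}$, and set
\[
  V(z):=y^kf_2^*(2z)\overline{f_3(z)},\qquad
  I(s):=\langle P_0(\cdot,s),V\rangle .
\]
The function $V$ is $\Gamma_0(q)$-invariant, and it decays exponentially at each
cusp together with all of its derivatives.

We check below that $I(s)$ is a Mellin transform of $S(X,Y)$.
Section~\ref{sec:resolvent} bounds $I(s)$ in terms of $P_6$, which converges
absolutely everywhere we need it. Section~\ref{sec:lattice} bounds $P_6$
pointwise, and Section~\ref{sec:bounds} combines the two estimates.

Pairing a Poincar\'e series with $V$ is Selberg's idea~\cite{Selberg}. It is
also the starting point of~\cite{HKLW}, where the further summation against
$a(h)$ is credited to Hoffstein and to Hulse's thesis~\cite{Hulse}. The recursion
in Section~\ref{sec:resolvent} is Selberg's, and we learned to combine it with
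the norm of the resolvent from Goldfeld and Sarnak~\cite{GS}. What we add is to
sum over $h$ before applying the recursion, and to treat the outcome as a
lattice sum.

\subsection{Convergence}

In the standard fundamental domain of $\SL(2,\mathbb{Z})$ we have
$|cz+d|^2\gg c^2y^2+d^2$. Hence, for $\sigma>1$, the terms
$y^\sigma|cz+d|^{-2\sigma}$ with $(c,d)\in\mathbb{Z}^2$ and $c\neq0$ sum to
$O(y^{1-\sigma})$ there. This has two consequences.

First, $\sum_\gamma\Im(\gamma z)^\sigma e^{-2\pi\Im\gamma z}$ is bounded on
$\mathbb{H}$, as one sees by enlarging $\Gamma_0(q)$ to $\SL(2,\mathbb{Z})$.
Since $\partial_\eta^jf_1(z+2i\eta)\ll_Y e^{-2\pi y}$, we get
\begin{equation}\label{eq:trivial}
  P_j(z,s)\ll_Y 1,
\end{equation}
uniformly for $\sigma+j$ in compact subsets of $(1,\infty)$. By Cauchy's formula,
$s\mapsto P_j(\cdot,s)$ is then holomorphic with values in $L^2$. Each term of
$P_j$ is $(y/|cz+d|^2)^{s+j}$ times a holomorphic function of $z$ bounded
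independently of $\gamma$, so the series may be differentiated termwise in $x$
and $y$.

Second, the $\SL(2,\mathbb{Z})$-invariant function
\[
  Z(z):=\sum_{(c,d)\neq(0,0)}\Big(\frac{y}{|cz+d|^2}\Big)^{5/4}
\]
grows only polynomially at the cusps. The invariant function $y^{k/2}|f_1(z)|$
decays exponentially at each cusp, and so
\begin{equation}\label{eq:hecke}
  y^{k/2}|f_1(z)|\ll Z(z)^{-1}\qquad(z\in\mathbb{H}).
\end{equation}

\subsection{Unfolding}

Since $f_1$ has no constant term, unfolding gives $\langle P_j,1\rangle=0$. It
also gives
\begin{align*}
  I(s)&=\int_0^\infty\!\!\int_0^1
  y^{s+k-2}f_1(z+2i\eta)\overline{f_2^*(2z)}f_3(z)\,dx\,dy\\
  &=\Gamma(s+k-1)\sum_{m,h\geq1}
  \frac{a(h)b(m)c(2m-h)e^{-h/Y}}{(8\pi m)^{s+k-1}}.
\end{align*}
The series converges absolutely for $\sigma>2$, because $b(m)c(2m-h)\ll m^k$ by
Hecke's bound. Mellin inversion now yields
\begin{equation}\label{eq:mellin}
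  S(X,Y)=\frac{1}{2\pi i}\int_{(3)}I(s)\,(8\pi X)^{s+k-1}\,ds .
\end{equation}

\section{The Resolvent}\label{sec:resolvent}

In this section we continue $I(s)$ to the left. We quote the following standard
facts about $\Delta=-y^2(\partial_x^2+\partial_y^2)$.
\begin{enumerate}
\item It has a self-adjoint extension whose domain contains every smooth
  invariant function $F$ such that $F$ and $\Delta F$ are
  bounded~\cite[\S4.1]{Iwaniec}.
\item On the orthogonal complement $L^2_0$ of the constants, its spectrum lies
  in $[\frac14-\Theta^2,\infty)$. For cusp forms this is the definition of
  $\Theta$, and for a congruence group the rest of the spectrum on $L^2_0$ is
  $[\frac14,\infty)$~\cite[Theorems~7.3 and~11.3]{Iwaniec}.
\end{enumerate}

\begin{lemma}\label{lem:resolvent}
The function $I(s)$ continues holomorphically to $\sigma>\frac12+\Theta$. For
fixed $\theta>\Theta$ and all $\sigma\geq\frac12+\theta$,
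\[
  I(s)\ll |s|^{-6}\,\|P_6(\cdot,s)\| .
\]
\end{lemma}

\begin{proof}
For holomorphic $F$ we have
$\Delta(y^uF)=u(1-u)y^uF-2uy^{u+1}\partial_yF$, and
$2\partial_y=\partial_\eta$ on functions of $z+2i\eta$. Thus, for $\sigma>1$,
\[
  \big(\Delta-(s+j)(1-s-j)\big)P_j=-(s+j)P_{j+1}.
\]
By~\eqref{eq:trivial} each $P_j$ lies in the domain of $\Delta$, and we have seen
that it lies in $L^2_0$. Six steps of the recursion give
\[
  p_s(\Delta)P_0=P_6,\qquad\text{where}\quad
  p_s(\lambda):=\prod_{j=0}^{5}\frac{\lambda-(s+j)(1-s-j)}{s+j}.
\]

Any point of the spectrum on $L^2_0$ can be written $\lambda=\frac14-\nu^2$ with
$|\Re\nu|\leq\Theta$, and satisfies $\lambda\gg1$. If $\Re u\geq\frac12+\theta$,
then
\[
  |\lambda-u(1-u)|=|u-\tfrac12-\nu|\,|u-\tfrac12+\nu|\geq(\theta-\Theta)^2,
\]
and consequently
\[
  |u|^2\ll|u-\tfrac12|^2\leq|\lambda-u(1-u)|+|\lambda-\tfrac14|
  \ll\lambda\,|\lambda-u(1-u)|.
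\]
Taking $u=s,\dots,s+5$, we get $|\lambda^6p_s(\lambda)|\gg|s|^6$. The operator
$\Delta^{-6}p_s(\Delta)^{-1}$ on $L^2_0$ therefore has norm $O(|s|^{-6})$ for
$\sigma\geq\frac12+\theta$. It is a polynomial in $s$ times a product of
resolvents, so it is holomorphic for $\sigma>\frac12+\Theta$. For $\sigma>1$,
self-adjointness gives
\[
  I(s)=\langle\Delta^{-6}P_0,\Delta^6V\rangle
  =\langle\Delta^{-6}p_s(\Delta)^{-1}P_6,\Delta^6V\rangle .
\]
The right side is the required continuation, and Cauchy--Schwarz gives the
bound.
\end{proof}

\section{The Series $P_6(z,s)$}\label{sec:lattice}

In this section we write $P_6$ as the sum of a function of mean zero over
primitive lattice points, and then apply Poisson summation. We fix
$z\in\mathbb{H}$; all estimates are uniform in $z$.

\subsection{The summand}

We first describe how a term of $P_6$ depends on the bottom row of $\gamma$.

\begin{lemma}\label{lem:summand}
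There is a smooth function $A(t,\phi)$ of $t>0$ and
$\phi\in\mathbb{R}/2\pi\mathbb{Z}$, depending on $z$, with these properties.
\begin{enumerate}
\item[(i)] If $\gamma\in\Gamma_0(q)$ has bottom row $(c,d)$ and $v=\Im\gamma z$,
  then
  \[ v^{k/2}f_1(\gamma z+2ivt)=A\big(t,\arg(cz+d)\big). \]
\item[(ii)] $\int_0^{2\pi}A(t,\phi)\,d\phi=0$ for every $t$.
\item[(iii)] $\partial_t^m\partial_\phi^nA\ll
  Z(z)^{-1}(1+t)^{\frac54-\frac k2-m+n}$ for $m,n\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the classical disc coordinate centered at $z$
(see~\cite[\S5.1]{Zagier123}). For $|w|<1$ put
\[
  z_w:=\frac{z-w\bar z}{1-w},\qquad g(w):=y^{k/2}(1-w)^{-k}f_1(z_w).
\]
For all real $c,d$ we have
\begin{equation}\label{eq:disc}
  \Im z_w=y\,\frac{1-|w|^2}{|1-w|^2},\qquad
  cz_w+d=\frac{(cz+d)-w\,\overline{(cz+d)}}{1-w}.
\end{equation}
In particular $g$ is holomorphic in the unit disc. Define
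\[
  A(t,\phi):=e^{ik\phi}(1+t)^{-k}g(w),\qquad w=\frac{t}{1+t}\,e^{2i\phi}.
\]
The Taylor series of $g$ shows that $A$ contains only the frequencies
$k,k+2,\dots$ in $\phi$. This proves (ii).

For (i), let $J=cz+d$ and $\phi=\arg J$, so that $w\bar J=|w|J$. Applying the
second identity in~\eqref{eq:disc} to both rows of $\gamma$, we find
\[
  cz_w+d=\frac{J}{(1+t)(1-w)},\qquad
  \gamma z_w=\frac{\gamma z-|w|\,\overline{\gamma z}}{1-|w|}=\gamma z+2ivt.
\]
Since $v^{1/2}J=y^{1/2}e^{i\phi}$, statement (i) is the transformation law
$f_1(\gamma z_w)=(cz_w+d)^kf_1(z_w)$.

For (iii), a termwise comparison using~\eqref{eq:disc} gives
$Z(z_w)\gg(1-|w|)^{5/4}Z(z)$. Hence, by~\eqref{eq:hecke},
\[
  |g(w)|=\frac{(\Im z_w)^{k/2}|f_1(z_w)|}{(1-|w|^2)^{k/2}}
  \ll Z(z)^{-1}(1-|w|)^{-\frac k2-\frac54}.
\]
By Cauchy's estimate on a disc of radius $(1-|w|)/2$, each derivative of $g$
costs one more factor $(1-|w|)^{-1}=1+t$. Say that an expression
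$e^{il\phi}(1+t)^{-\kappa-j}g^{(j)}(w)$ has \emph{order} $\kappa$; it is then
$O(Z(z)^{-1}(1+t)^{\frac k2+\frac54-\kappa})$. Because
\[
  \partial_tw=e^{2i\phi}(1+t)^{-2},\qquad
  \partial_\phi w=2ie^{2i\phi}\big(1-(1+t)^{-1}\big),
\]
the operator $\partial_t$ turns such an expression into a linear combination of
expressions of order $\kappa+1$, while $\partial_\phi$ produces orders $\kappa$
and $\kappa-1$. As $A$ has order $k$, (iii) follows.
\end{proof}

\subsection{Poisson summation}

Put $W(\rho):=\min(\rho^{1/2},\rho^{-5/2})$, and identify $\mathbb{C}$ with
$\mathbb{R}^2$.

\begin{lemma}\label{lem:poisson}
Let $\Phi:\mathbb{C}\to\mathbb{C}$ be smooth away from $0$, with
\[
  |\partial^\alpha\Phi(\xi)|\leq|\xi|^{-|\alpha|}W(|\xi|)
  \quad(|\alpha|\leq3),\qquad
  \Phi(0)=0,\qquad \int_{\mathbb{C}}\Phi=0 .
\]
For any lattice $L\subset\mathbb{C}$ of covolume $C$ and any $\delta>0$,
\[
  \sum_{\omega\in L}\Phi(\delta\omega)\ll_C
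  W(\delta)\sum_{0\neq\omega\in L}|\omega|^{-5/2}.
\]
\end{lemma}

\begin{proof}
For $\delta\geq1$, use $|\Phi(\xi)|\leq|\xi|^{-5/2}$ on each term. For
$\delta<1$, we first show that $\widehat\Phi(u)\ll|u|^{-5/2}$. Fix a smooth
function $\chi$ equal to $0$ on $|\xi|\leq1$ and to $1$ on $|\xi|\geq2$, and let
$\Phi_1(\xi)=\chi(|u|\xi)\Phi(\xi)$. Since $W(\rho)\leq\rho^{1/2}$, we have
\[
  \int|\Phi-\Phi_1|\ll|u|^{-5/2},\qquad
  \int|\partial^\alpha\Phi_1|\ll\int_{|\xi|\geq1/|u|}|\xi|^{-5/2}\ll|u|^{1/2}
\]
for $|\alpha|=3$. Three integrations by parts in $\widehat{\Phi_1}(u)$ prove the
claim.

Thus $\Phi$ is continuous, and $\Phi$ and $\widehat\Phi$ are both
$O((1+|\cdot|)^{-5/2})$, so Poisson summation applies. The dual of $\delta L$ is
$i(C\delta)^{-1}L$, and $\widehat\Phi(0)=0$. Therefore
\[
  \sum_{\omega\in L}\Phi(\delta\omega)
  =\frac{1}{C\delta^2}\sum_{0\neq\omega\in L}
  \widehat\Phi\Big(\frac{i\omega}{C\delta}\Big)
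  \ll_C\delta^{1/2}\sum_{0\neq\omega\in L}|\omega|^{-5/2}.\qedhere
\]
\end{proof}

\subsection{The size of $P_6(z,s)$}

It remains to pass to primitive lattice points. Let
$M(x)=\sum_{\ell\leq x}\mu(\ell)$.

\begin{proposition}\label{prop:P6}
For $\frac12\leq\sigma\leq\frac34$ and $Y>0$, the bound
\[
  P_6(z,s)\ll|s|^4\,Y^{\frac k2-\sigma+\frac\beta2}
\]
holds with $\beta=1$. It also holds with any $\beta\in(0,2]$ for which
$M(x)\ll x^\beta$.
\end{proposition}

\begin{proof}
For $\xi=\sqrt t\,e^{i\phi}\neq0$ define
\[
  \Phi(\xi):=t^{\frac k2-s}\,\partial_t^6A(t,\phi),
\]
and put $\Phi(0)=0$. By Lemma~\ref{lem:summand}(ii), $\Phi$ has mean zero on
each circle about the origin. By Lemma~\ref{lem:summand}(iii), for $m+n\leq4$,
\begin{equation}\label{eq:Phi}
  (t\partial_t)^m\partial_\phi^n\Phi
  \ll\frac{|s|^4}{Z(z)}\,t^{\frac k2-\sigma}(1+t)^{-\frac k2-\frac34}
  \leq\frac{|s|^4}{Z(z)}\,W(|\xi|).
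\end{equation}
The last step uses $\frac k2-\sigma\geq\frac14$ when $t\leq1$, and
$\sigma+\frac34\geq\frac54$ when $t\geq1$. The operator
$|\xi|^{|\alpha|}\partial^\alpha$ is a combination, with bounded coefficients, of
the operators $(t\partial_t)^m\partial_\phi^n$ with $m+n\leq|\alpha|$. Thus
Lemma~\ref{lem:poisson} applies to both $\Phi$ and $t\partial_t\Phi$ after
division by a constant multiple of $|s|^4/Z(z)$.

Write $\omega_{c,d}=(cz+d)/\sqrt y$. For $r\mid q$, the points $\omega_{c,d}$
with $q\mid c$ and $r\mid d$ form a lattice $L_r$ of covolume $qr$, and
$\sum_{0\neq\omega\in L_r}|\omega|^{-5/2}\leq Z(z)$. The factors $Z(z)$ cancel,
leaving
\begin{equation}\label{eq:G}
  G(\delta):=\sum_{\substack{q\mid c\\ \gcd(d,q)=1}}\Phi(\delta\omega_{c,d})
  =\sum_{r\mid q}\mu(r)\sum_{\omega\in L_r}\Phi(\delta\omega)
  \ll|s|^4\,W(\delta).
\end{equation}

Now take $t=\eta/v$ in Lemma~\ref{lem:summand}(i) and differentiate six times in
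$\eta$. Since $1/v=|\omega_{c,d}|^2$, the term of $P_6$ indexed by $\gamma$ is
\[
  v^{s-\frac k2}(\partial_t^6A)\big(\eta/v,\arg(cz+d)\big)
  =\eta^{s-\frac k2}\,\Phi(\sqrt\eta\,\omega_{c,d}).
\]
The cosets $\gamma$ correspond to the coprime pairs $\pm(c,d)$ with $q\mid c$,
that is, to the coprime pairs occurring in $G$. If $\ell$ divides both entries of
a pair occurring in $G$, then $\ell$ is prime to $q$ and $(c/\ell,d/\ell)$ also
occurs in $G$. M\"obius inversion therefore gives
\begin{equation}\label{eq:mobius}
  P_6(z,s)=\tfrac12\,\eta^{s-\frac k2}
  \sum_{\gcd(\ell,q)=1}\mu(\ell)\,G(\ell\sqrt\eta),
\end{equation}
all sums converging absolutely by~\eqref{eq:Phi}. Inserting~\eqref{eq:G} and
\[
  \sum_{\ell\geq1}W(\ell\sqrt\eta)
  \leq\eta^{-1/2}\int_0^\infty\min(1,\rho^{-5/2})\,d\rho\ll Y^{1/2}
\]
proves the case $\beta=1$.

Suppose next that $M(x)\ll x^\beta$. Let $M_q(x)$ be the part of $M(x)$ with
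$\gcd(\ell,q)=1$. Then $M_q(x)=\sum_nM(x/n)\ll x^\beta$, where $n$ runs over the
positive integers all of whose prime factors divide $q$. Replacing $\Phi$ by
$2t\partial_t\Phi$ in~\eqref{eq:G} shows that
$\delta G'(\delta)\ll|s|^4W(\delta)$. By partial summation, the sum
in~\eqref{eq:mobius} equals
\[
  -\int_0^\infty M_q\Big(\frac{\delta}{\sqrt\eta}\Big)G'(\delta)\,d\delta
  \ll|s|^4\eta^{-\beta/2}\int_0^\infty\delta^{\beta-1}W(\delta)\,d\delta
  \ll|s|^4\,Y^{\beta/2}.\qedhere
\]
\end{proof}

\section{Bounds on $S(X,Y)$}\label{sec:bounds}

We now prove a slightly sharper form of the theorems in the introduction.

\begin{theorem}\label{thm:full}
Fix $\theta$ with $\Theta<\theta\leq\frac14$. For all $X,Y>0$, the bound
\[
  S(X,Y)\ll X^{k-\frac12+\theta}\,Y^{\frac{k-1}{2}-\theta+\frac\beta2}
\]
holds with $\beta=1$, and with any $\beta\in(0,2]$ for which $M(x)\ll x^\beta$.
\end{theorem}

\begin{proof}
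By Lemma~\ref{lem:resolvent} and~\eqref{eq:trivial}, the function $I(s)$ is
holomorphic and $O_Y(|s|^{-6})$ in the strip $\frac12+\theta\leq\sigma\leq3$. We
may thus move the contour in~\eqref{eq:mellin} to $\sigma=\frac12+\theta$. On
that line, Lemma~\ref{lem:resolvent} and Proposition~\ref{prop:P6} give
\[
  I(s)\ll|s|^{-2}\,Y^{\frac{k-1}{2}-\theta+\frac\beta2}.
\]
Integrating in absolute value completes the proof.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:main} and~\ref{thm:RH}]
As $X,Y\geq1$, we may assume that $\epsilon\leq\frac18$. Take
$\theta=\Theta+\epsilon$. The choice $\beta=1$ gives Theorem~\ref{thm:main},
even with $-\epsilon$ in place of $+\epsilon$ in the exponent of $Y$.
Littlewood showed that the Riemann Hypothesis implies $M(x)\ll x^\beta$ for
every $\beta>\frac12$~\cite[\S14.25]{Titchmarsh}. The choice
$\beta=\frac12+4\epsilon$ then gives Theorem~\ref{thm:RH}.
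\end{proof}

\begin{remark}
For $\epsilon\leq\frac18$, the choices $\beta=1+4\epsilon$ and
$\beta=\frac12+4\epsilon$ reproduce the exponents of Theorems~\ref{thm:main}
and~\ref{thm:RH} exactly. For such $\epsilon$, both theorems therefore hold for
all $X,Y>0$.
\end{remark}

\end{document}
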